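\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\theoremstyle{definition}
\newtheorem{Df}{Definition}[section]
\newtheorem{remark}[Df]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[Df]{Theorem}
\newtheorem{prop}[Df]{Proposition}
\newtheorem{lemma}[Df]{Lemma}
\newtheorem{corollary}[Df]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{Vogel's parameters and universal link polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mironov, Mkrtchyan and Morozov conjectured that the adjoint quantum
invariants of a knot, for all simple Lie algebras, are specializations of one
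symmetric Laurent polynomial in $q^\alpha,q^\beta,q^\gamma$, where
$\alpha,\beta,\gamma$ are Vogel's parameters. In this paper we prove that such
a polynomial exists for every knot, with exponents in $\frac1M\Z$ for an
absolute constant $M$. We prove the analogous statement for links. For the
classical series we obtain integer exponents and integer coefficients. We do
not decide whether integer exponents suffice for the five exceptional
algebras.
\end{abstract}
\maketitle

\section{Introduction}

Vogel \cite{Vo1,Vo2} assigned to each simple Lie algebra $\g$ an unordered
triple $(\alpha,\beta,\gamma)$. Many quantities built from the adjoint
representation are given, for all $\g$ at once, by one symmetric formula in
this triple. Let $J_\g(K)$ be the normalized quantum invariant of a knot $K$
colored by the adjoint representation. One can ask for such a formula at two
levels:
\begin{enumerate}
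\item for each Taylor coefficient of $J_\g(K)$ at $q=1$, as a polynomial in
$\alpha,\beta,\gamma$;
\item for $J_\g(K)$ itself, as a finite sum of monomials in
$q^\alpha,q^\beta,q^\gamma$.
\end{enumerate}
Level (1) is understood. Le and Murakami \cite{LM} expressed the coefficients
through weight systems, and Patureau-Mirand \cite{PM} showed that the relevant
values of these weight systems are interpolated by symmetric polynomials. The
interpolating polynomials are not unique, and they are chosen separately in
each degree, so nothing forces their sum to have a closed form. Mironov,
Mkrtchyan and Morozov \cite{MMM} conjectured that a formula at level (2) exists
for every knot. We will prove that
\begin{equation}\label{E:main}
J_\g(K)=U_K(q^\alpha,q^\beta,q^\gamma)
\end{equation}
for every knot $K$ and every simple Lie algebra $\g$. Here $U_K(u,v,w)$ is a
symmetric Laurent polynomial in $u^{1/M},v^{1/M},w^{1/M}$, and $M$ depends on
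neither $K$ nor $\g$ (Theorem \ref{T:main}).

Earlier formulas of this kind concern particular knots. Mkrtchyan and Veselov
\cite{MV} studied the unnormalized invariant of the unknot. The paper
\cite{MMM} treats torus knots on two and three strands and proposes a formula
for the figure eight knot; see also Westbury \cite{We}. Mironov and Morozov
\cite{MM} considered arborescent knots, and Bishler and Mironov \cite{BM} torus
knots on four strands. For the exceptional series, Morrison, Snyder and
Thurston \cite{MST} described a two variable invariant whose existence for all
links rests on conjectures about a skein theory. These works use explicit
decompositions of small tensor powers of $\g$.

Our proof uses no such decomposition. The Kontsevich integral and
Patureau-Mirand's theorem give a power series in three variables. Its
restrictions to certain planes and lines are Laurent polynomials on the
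corresponding subtori of $(\C^*)^3$, and the problem is to glue these
polynomials. Gluing the Lie families along their intersections is also the idea
of \cite{PM}, where they are linear subspaces. Subtori, however, have further
intersections at roots of unity, about which the power series says nothing. In
\S\ref{SS:glue} we remove this difficulty by passing to a fixed finite cover of
the torus.

In \S\ref{S:classical} we analyze the further intersections directly for the
classical series. There \eqref{E:main} holds with $M=1$ and with integer
coefficients. In \S\ref{S:super} we use a theorem of Geer \cite{Ge} to show that
the same polynomials compute invariants of Lie superalgebras. Two things are not
proved here. The examples in \cite{MMM} have integer exponents, and if this is
required, then the conjecture remains open for $G_2,F_4,E_6,E_7,E_8$. Also,
\cite{MMM} suggests an extension to the constituents of higher tensor powers of
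$\g$, which we do not consider.

\section{Preliminaries}

This section fixes conventions and states the results that we quote. We put
$q=e^{h/2}$ and $z=q-q^{-1}$. Each component of a link has framing zero.

\subsection{Vogel's parameters}
We normalize the invariant form of $\g$ so that long roots have square length
$2$. The triple $p_\g=(\alpha,\beta,\gamma)$ is then as follows.
\[
\begin{array}{c|c@{\qquad}c|c}
\fsl_N\ (N\ge2)&(-2,2,N)&F_4&(-2,5,6)\\
\fso_N\ (N\ge5)&(-2,4,N-4)&E_6&(-2,6,8)\\
\fsp_{2n}&(-2,1,n+2)&E_7&(-2,8,12)\\
G_2&(-2,\frac{10}3,\frac83)&E_8&(-2,12,20)
\end{array}
\]
For $x=(x_1,x_2,x_3)$ put
\[
t(x)=x_1+x_2+x_3,\qquad \nu(x)=\prod_{i}\bigl(x_i-2t(x)\bigr),\qquad
E(x)=\prod_i(e^{x_i}-1).
\]
Vogel's dimension formula, which can be checked from the table, is
\begin{equation}\label{E:dim}
\alpha\beta\gamma\,\dim\g=\nu(p_\g).
\end{equation}
We write $(u,v,w)=(e^{x_1},e^{x_2},e^{x_3})$. Thus the substitution
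$x=hp_\g/2$ gives $(u,v,w)=(q^\alpha,q^\beta,q^\gamma)$. Fractional powers
are understood in the same way: $u^{1/M}$ becomes $q^{\alpha/M}$.

\subsection{The arrangement $\cA$}
Consider the planes
\[
\Pi_{\fsl}=\{x_1+x_2=0\},\qquad \Pi_{\fso}=\{2x_1+x_2=0\},\qquad
\Pi_0=\{t(x)=0\}
\]
in $\C^3$. Let $\cA$ consist of these planes, the five lines $\C p_\g$ with
$\g$ exceptional, and all their images under $S_3$. This is a finite set of
subspaces defined over $\Q$. Each $p_\g$ lies in one of them; for $\fsp_{2n}$ it
is the plane $x_1+2x_2=0$.

\begin{Df}
Let $\Pi\subset\C^n$ be a subspace and let $m\geq1$. A formal power series on
$\Pi$ is an \emph{exponential polynomial of level $m$} if it is a finite linear
combination of the restrictions to $\Pi$ of the functions
$e^{\langle k,x\rangle/m}$, $k\in\Z^n$.
\end{Df}

Distinct exponentials on $\Pi$ are linearly independent, so the coefficients of
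an exponential polynomial are well defined.

\subsection{The Kontsevich integral}
Let $L$ be a link with $\ell$ components. Cut one component to get a
$(1,1)$-tangle, and color all components by the adjoint module of $U_q(\g)$. The
Reshetikhin-Turaev functor sends this tangle to a scalar, which we denote by
$J_\g(L)$. The unknot has the value $1$.

The framed Kontsevich integral of the tangle is a series $\sum_d Z_dh^d$, which
does not depend on $\g$. Here $Z_d$ is a linear combination of diagrams with $d$
chords on one interval and $\ell-1$ circles, and $Z_0$ is the diagram without
chords. The adjoint weight system sends such a diagram $D$ to a scalar
endomorphism $\widehat W_\g(D)$ of $\g$. The next theorem is a consequence of
Drinfeld's equivalence of categories.

\begin{theorem}[{\cite{LM}, see also \cite[XX.8]{Ka}}]\label{T:LM}
For every simple Lie algebra $\g$ we have
$J_\g(L)=\sum_d\widehat W_\g(Z_d)h^d$.
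\end{theorem}

\subsection{The theorem of Vogel and Patureau-Mirand}
Let $\Gamma$ be a connected trivalent graph with a cyclic order at each vertex.
We allow the circle without vertices. Contracting the structure constants of
$\g$ along $\Gamma$ gives a number $W_\g(\Gamma)$.

\begin{theorem}[\cite{Vo2,PM}]\label{T:PM}
If $\Gamma$ has $2d$ vertices, then there is a symmetric homogeneous polynomial
$r_\Gamma\in\Q[x_1,x_2,x_3]$ of degree $d$ such that
\[
W_\g(\Gamma)=r_\Gamma(p_\g)\dim\g
\]
for every simple Lie algebra $\g$. If $d\ge1$, then $r_\Gamma$ can be chosen
divisible by $t$.
\end{theorem}

In the references this is phrased in terms of Vogel's algebra $\Lambda$. Modulo
the AS and IHX relations, the graphs with $d\geq1$ span a free $\Lambda$-module
of rank one, generated by the theta graph \cite{Vo2}. The theta graph has the
value $\pm2t(p_\g)\dim\g$, and $\Lambda$ acts on values through a character
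$\chi_\g$. The main theorem of \cite{PM} says that all the $\chi_\g$ are induced
by one graded homomorphism from $\Lambda$ to a quotient of the ring of symmetric
polynomials. We fix a choice of $r_\Gamma$ for each $\Gamma$, divisible by $t$
whenever $d\geq1$.

\section{Adjoint invariants on the arrangement $\cA$}

In this section we attach to a link a symmetric power series. We then show that
it is an exponential polynomial on each member of $\cA$.

\subsection{The power series $F_L$}

\begin{prop}\label{P:F}
There is a symmetric series $F_L\in\C[[x_1,x_2,x_3]]$ such that
\begin{equation}\label{E:F}
F_L(hp_\g/2)=E(hp_\g/2)^{\ell-1}J_\g(L)
\end{equation}
for every simple Lie algebra $\g$, and such that $F_L=E^{\ell-1}$ on $\Pi_0$.
\end{prop}

\begin{proof}
Let $D$ be a diagram with $d$ chords on one interval and $\ell-1$ circles. Close
the interval and regard the result as a trivalent graph. It has $2d$ vertices.
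Let $\Gamma_0,\dots,\Gamma_c$ be its components, so that $c\le\ell-1$. Closing
the interval multiplies the weight by $\dim\g$. Therefore Theorem \ref{T:PM}
gives
\[
\widehat W_\g(D)=(\dim\g)^c\prod_{j=0}^c r_{\Gamma_j}(p_\g).
\]
Define
\[
r_D(x)=2^d\,(x_1x_2x_3)^{\ell-1-c}\,\nu(x)^c\prod_{j=0}^c r_{\Gamma_j}(x),
\]
and extend linearly to combinations of diagrams. This is a symmetric homogeneous
polynomial of degree $d+3(\ell-1)$. By \eqref{E:dim}, at $x=hp_\g/2$ it equals
$(x_1x_2x_3)^{\ell-1}\widehat W_\g(D)h^d$. Write each $Z_d$ as a combination of
diagrams and put
\[
F_L(x)=\left(\frac{E(x)}{x_1x_2x_3}\right)^{\ell-1}\sum_{d\ge0}r_{Z_d}(x).
\]
Then \eqref{E:F} follows from Theorem \ref{T:LM}. On $\Pi_0$ the terms with
$d\ge1$ vanish, and $r_{Z_0}=\nu^{\ell-1}=(x_1x_2x_3)^{\ell-1}$.
\end{proof}

\subsection{Skein formulas}\label{SS:skein}
We use the framed HOMFLY and Kauffman skein theories. In both, a positive curl
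is a factor $a$. Write $\sigma$ for the positive crossing and $e$ for the
cup-cap tangle. The remaining relations are
\begin{align*}
\sigma-\sigma^{-1}&=z, &\bigcirc&=(a-a^{-1})/z &&\text{(HOMFLY)},\\
\sigma-\sigma^{-1}&=z(1-e), &\bigcirc&=1+(a-a^{-1})/z &&\text{(Kauffman)}.
\end{align*}
They are satisfied by the vector representation $V$ of $U_q(\mathfrak{gl}_N)$
with $a=q^N$, and of $U_q(\fso_N)$ with $a=q^{N-1}$, respectively \cite{Tu}.
Tangles on two antiparallel strands are spanned by $1,e$ in the first theory.
Tangles on two strands are spanned by $1,\sigma,e$ in the second.

A tangle with $c$ closed components has an expansion in these elements with
coefficients in $z^{-c}\Z[a^{\pm1},z]$. This follows by the usual reduction to
descending diagrams. Indeed, it holds for a descending diagram, a crossing
change preserves $c$, and a smoothing carries a factor $z$ and raises $c$ by at
most one.

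\begin{lemma}\label{L:skein}
There are elements
\[
H_L\in z^{-2(\ell-1)}\Z[a^{\pm1},z],\qquad
O_L\in\bigl(z^2(q+q^{-1})\bigr)^{-(\ell-1)}\Z[a^{\pm1},q^{\pm1}]
\]
such that $J_{\fsl_N}(L)=H_L|_{a=q^N}$ and $J_{\fso_N}(L)=O_L|_{a=q^{N-1}}$.
\end{lemma}

\begin{proof}
For $\fsl_N$ we have $V\otimes V^*=\C\oplus\g$. So a closed component colored by
$\g$ equals its antiparallel double minus the empty diagram. Double the open
component too. We get an integral combination of tangles with at most
$2(\ell-1)$ closed components. Since $e$ acts by zero on $\g$, we may take $H_L$
to be the coefficient of $1$.

For $\fso_N$ we have $V\otimes V=\C\oplus S^2_0V\oplus\g$, and $\sigma$ acts on
the summands by $a^{-1}$, $q$ and $-q^{-1}$. If $\pi_0$ is the projection to $\C$,
then the projection to $\g$ is
\[
\frac{q-\sigma-(q-a^{-1})\pi_0}{q+q^{-1}}.
\]
Double every component and insert this projection into each closed one.
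Inserting $\pi_0$ amounts to deleting the component. We get
$(q+q^{-1})^{-(\ell-1)}$ times a $\Z[a^{\pm1},q^{\pm1}]$-combination of tangles
with at most $2(\ell-1)$ closed components. Expand it as $c_0+c_1\sigma+c_2e$
and put $O_L=c_0-q^{-1}c_1$.
\end{proof}

\subsection{The restrictions of $F_L$}

\begin{prop}\label{P:restr}
The restriction of $F_L$ to each member of $\cA$ is an exponential polynomial of
level $2$ with rational coefficients.
\end{prop}

\begin{proof}
Since $F_L$ is symmetric, it is enough to treat one member of each $S_3$-orbit.
The plane $\Pi_0$ is covered by Proposition \ref{P:F}. We claim that
\begin{align}
F_L&=E^{\ell-1}H_L\quad\text{on }\Pi_{\fsl},
 &q&=e^{-x_1/2},\quad a=e^{x_3},\label{E:sl}\\
F_L&=E^{\ell-1}O_L\quad\text{on }\Pi_{\fso},
 &q&=e^{-x_1/2},\quad a=q^3e^{x_3}.\label{E:so}
\end{align}
The factor $(u-1)(v-1)$ of $E$ equals $-z^2$ on $\Pi_{\fsl}$ and
$-qz^2(q+q^{-1})$ on $\Pi_{\fso}$. So by Lemma \ref{L:skein} the right sides are
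exponential polynomials of level $2$ with integer coefficients. By \eqref{E:F},
the two sides of each equality agree on infinitely many lines through the
origin, one for each $N$. Hence their homogeneous components agree on the whole
plane.

Now let $\g$ be exceptional, and let $b\in\{1,2,3\}$ be the ratio of the square
lengths of a long and a short root. The weights of $\g$ lie in the root lattice.
Hence the braiding and the duality maps have entries in $\Z[q^{\pm1/b}]$ with
respect to the canonical basis and its dual, and $J_\g(L)\in\Z[q^{\pm1/b}]$; see
\cite{Le}. The table shows that $\alpha,\beta,\gamma$ generate the group
$\frac2b\Z$. So $q^{1/b}$ is an exponential of level $2$ on $\C p_\g$, and
\eqref{E:F} finishes the proof.
\end{proof}

\section{Universal link polynomials}

Here we prove a general statement about gluing exponential polynomials, and
deduce the main theorem from it.

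\subsection{Gluing exponential polynomials}\label{SS:glue}

\begin{theorem}\label{T:glue}
Let $\Pi_1,\dots,\Pi_s\subset\C^n$ be subspaces defined over $\Q$. There is an
integer $M_0\geq1$ with the following property. Suppose that
$F\in\C[[x_1,\dots,x_n]]$ restricts to an exponential polynomial of level $m$ on
each $\Pi_i$. Then some exponential polynomial of level $mM_0$ on $\C^n$ agrees
with $F$ on every $\Pi_i$.
\end{theorem}

\begin{proof}
Replacing $F(x)$ by $F(mx)$, we may assume that $m=1$. Let $T=(\C^*)^n$, and let
$T_i=\exp(\Pi_i)$, which is a subtorus. We use $\exp$ to regard $F$ as an
element of the completed local ring of $T$ at $1$. By hypothesis, there are
regular functions $f_i\in\cO(T_i)$ whose Taylor series at $1$ are the
restrictions of $F$.

For a nonempty set $I\subset\{1,\dots,s\}$, the algebraic group
$T_I=\bigcap_{i\in I}T_i$ has finitely many components. Let $S_I$ be its
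identity component. Choose $M_0$ divisible by the orders of all the groups
$T_I/S_I$. We write $\m_\xi$ for the maximal ideal of a point $\xi\in T$.

\emph{Step 1.} We show that for each $I$, each $\eta\in S_I$ and each $k\geq1$,
there is a function in $\cO(T)$ which agrees with $f_i$ modulo
$\m_\eta^k\cO(T_i)$ for all $i\in I$.

Put $S=S_I$ and choose a splitting $T=S\times T'$. For $i\in I$ the group $T_i$
contains $S$, so $T_i=S\times T_i'$ for a subtorus $T_i'\subset T'$. Let $\m$ be
the ideal of $1\in T'$, and let $C_k$ be the cokernel of the map
\[
\cO(T')/\m^k\longrightarrow\bigoplus_{i\in I}\cO(T_i')/\m^k\cO(T_i').
\]
It is a finite dimensional vector space. The family $(f_i)_{i\in I}$ defines an
element $o_k\in\cO(S)\otimes C_k$. The Taylor series of $o_k$ at $1\in S$ is
zero, because the Taylor series of all the $f_i$ come from the one series $F$.
Since $S$ is irreducible, $o_k=0$. By right exactness of the tensor product,
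some function on $T$ agrees with $f_i$ modulo $\m^k\cO(T_i)$ for all $i\in I$.
Finally $\m\subset\m_\eta$, since $\eta\in S\times\{1\}$.

\emph{Step 2.} Let $\pi\colon T\to T$ be the map $\xi\mapsto\xi^{M_0}$, and put
$g_i=f_i\circ\pi|_{T_i}$. Let $C$ be the cokernel of the restriction map
\[
\cO(T)\longrightarrow\bigoplus_{i=1}^s\cO(T_i),
\]
and let $o\in C$ be the class of $(g_i)$. We show that $o=0$.

Fix $\xi\in T$ and let $I=\{i:\xi\in T_i\}$. If $I$ is empty, then the
localization $C_\xi$ is zero. Otherwise $\xi\in T_I$, and so $\eta=\pi(\xi)$ lies
in $S_I$ by the choice of $M_0$. Use the coordinates $x\mapsto\xi\exp(x)$ near
$\xi$ and $x\mapsto\eta\exp(x)$ near $\eta$. In these coordinates $\pi$ is
multiplication by $M_0$, and for $i\in I$ the germ of $T_i$ at either point is
$\Pi_i$. Pulling back the function of Step 1 by $\pi$ therefore gives a function
which agrees with $g_i$ modulo $\m_\xi^k\cO(T_i)$ for all $i\in I$. For
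$i\notin I$ this condition is empty, since $\m_\xi^k\cO(T_i)=\cO(T_i)$.

Thus $o\in\m_\xi^kC$ for all $k$. The module $C$ is finitely generated, so
Krull's intersection theorem shows that $o$ vanishes in $C_\xi$. This holds for
every $\xi$, and hence $o=0$.

\emph{Step 3.} By Step 2 there is a Laurent polynomial $g\in\cO(T)$ which
restricts to $g_i$ on each $T_i$. The function $g(\exp(x/M_0))$ is an exponential
polynomial of level $M_0$. On $\Pi_i$ it equals $f_i(\exp x)=F(x)$.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{T:main}
There is an integer $M\ge1$ with the following property. For every link $L$ with
$\ell$ components there is a symmetric Laurent polynomial
\[
U_L\in\Q[u^{\pm1/M},v^{\pm1/M},w^{\pm1/M}]
\]
such that, for every simple Lie algebra $\g$,
\[
J_\g(L)=\frac{U_L(q^\alpha,q^\beta,q^\gamma)}
{\bigl((q^\alpha-1)(q^\beta-1)(q^\gamma-1)\bigr)^{\ell-1}}.
\]
In particular, equality \eqref{E:main} holds for every knot.
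\end{theorem}

\begin{proof}
Let $M_0$ be the integer of Theorem \ref{T:glue} for the arrangement $\cA$, and
put $M=2M_0$. By Proposition \ref{P:restr} and Theorem \ref{T:glue}, there is an
exponential polynomial $U$ of level $M$ which agrees with $F_L$ on every member
of $\cA$.

Apply to the coefficients of $U$ a $\Q$-linear map $\C\to\Q$ which fixes $1$.
This operation commutes with restriction to a subspace, and it fixes the
restrictions of $F_L$, whose coefficients are rational. So we may assume that
$U$ has rational coefficients. Let $U_L$ be the average of $U$ over $S_3$. Since
$\cA$ and $F_L$ are symmetric, $U_L$ still agrees with $F_L$ on every member of
$\cA$. Each $p_\g$ lies in such a member, so the theorem follows from
\eqref{E:F}.
\end{proof}

\begin{remark}
(1) The number $M$ can be computed from the table of parameters, but we have not
tried to minimize it.

(2) The polynomial $U_L$ is not unique, since we may add to it any symmetric
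polynomial which vanishes on $\cA$. We do not claim that the $U_L$ can be chosen
to come from one ribbon category.
\end{remark}

\section{The classical series}\label{S:classical}

In this section we show that no fractional powers are needed for the classical
series. We first record two properties of the element $O_K$ of Lemma
\ref{L:skein}.

\subsection{The adjoint Kauffman polynomial of a knot}
On $\Pi_{\fso}$ we have $u=q^{-2}$ and $w=aq^{-3}$.

\begin{lemma}\label{L:O}
For a knot $K$ we have $O_K\in\Z[u^{\pm1},w^{\pm1}]$, and $O_K=1$ when $w=-u$.
\end{lemma}

\begin{proof}
Recall that $O_K=c_0-q^{-1}c_1$, where the double of the long knot equals
$c_0+c_1\sigma+c_2e$ and $c_j\in\Z[a^{\pm1},z]$. The Kauffman relations are
preserved if we replace $(a,z)$ by $(-a,-z)$ and multiply each crossing by $-1$.
The double has an even number of crossings. So this substitution fixes $c_0$ and
negates $c_1$, and $O_K$ is invariant under $(a,q)\mapsto(-a,-q)$. Its monomials
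are therefore $a^iq^j=w^iq^{j+3i}$ with $i+j$ even, which proves the first
statement.

Placing a cap on the double gives a tangle isotopic to the cap. Hence
\[
c_0+a^{-1}c_1+\Bigl(1+\frac{a-a^{-1}}z\Bigr)c_2=1.
\]
The condition $w=-u$ means $a=-q$, and then this equation reads
$c_0-q^{-1}c_1=1$.
\end{proof}

\subsection{Integer exponents}
Let $X$ be the set of the ten monomials obtained from $uv$, $u^2v$ and $uvw$ by
permuting the variables. Put $P=\prod_{\chi\in X}(\chi-1)$.

\begin{theorem}\label{T:classical}
For every knot $K$ there is a symmetric Laurent polynomial
$U_K^{cl}\in\Z[u^{\pm1},v^{\pm1},w^{\pm1}]$ which agrees with $F_K$ on all the
planes of $\cA$. It is unique modulo $P$. In particular,
\[
J_\g(K)=U_K^{cl}(q^\alpha,q^\beta,q^\gamma)\qquad
\text{for }\g=\fsl_N,\ \fso_N,\ \fsp_{2n},
\]
and $U^{cl}_K-1$ is divisible by $uvw-1$.
\end{theorem}

\begin{proof}
The subtori $T_\chi=\{\chi=1\}$, $\chi\in X$, are the exponentials of the ten
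planes of $\cA$. We claim that the restriction of $F_K$ to each plane is a
Laurent polynomial $f_\chi$ on $T_\chi$ with integer coefficients. For $uvw$ it
is $1$. For $u^2v$ the claim follows from \eqref{E:so} and Lemma \ref{L:O}. For
$uv$ we use \eqref{E:sl}. The exchange of $x_1$ and $x_2$ fixes $a$ and negates
$z$, so $H_K$ is even in $z$. The claim follows because $a=w$ and
$z^2=u+u^{-1}-2$. The other cases follow by symmetry, and the family
$f=(f_\chi)$ is $S_3$-equivariant.

Let $B=\C[u^{\pm1},v^{\pm1},w^{\pm1}]/(P)$. The family $f$ is an element of the
total ring of fractions of $B$, and we want to show that $f\in B$. The ring $B$
is a hypersurface ring, hence Cohen-Macaulay. So it suffices to show that $f$
lies in the local ring of $B$ along each irreducible curve $Y$ in
$\bigcup T_\chi$. This is clear if $Y$ lies in only one of the $T_\chi$.

Suppose that $Y$ contains the point $1=(1,1,1)$. The Taylor series of the
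$f_\chi$ at $1$ all come from $F_K$. By Krull's theorem, as in Step 2 of the proof
of Theorem \ref{T:glue}, $f$ lies in the local ring of $B$ at $1$. Hence it lies
in the local ring along $Y$.

In the remaining case $Y$ is a component of some $T_\chi\cap T_{\chi'}$ other than
the identity component. Such an intersection is disconnected exactly when the
exponent vectors of $\chi$ and $\chi'$ are proportional modulo some prime. Modulo
$2$, this happens only for the pair $u^2v,\ vw^2$ and its permutations. Modulo an
odd prime the two vectors must have the same support. The vectors $(1,1)$,
$(2,1)$, $(1,2)$ have pairwise determinants $\pm1,\pm1,\pm3$, so we get only the
pair $u^2v,\ uv^2$ and its permutations. Up to symmetry there are thus two
possibilities.
\begin{enumerate}
\item The pair is $u^2v,\ uv^2$, and $Y=\{u=v=\omega\}$ for a primitive cube root
of unity $\omega$. The exchange of $u$ and $v$ swaps the two surfaces and fixes
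$Y$ pointwise. So the two functions agree on $Y$.
\item The pair is $u^2v,\ vw^2$, and $Y=\{w=-u,\ v=u^{-2}\}$. Both functions
equal $1$ on $Y$, by Lemma \ref{L:O} and symmetry.
\end{enumerate}
In each case no third monomial of $X$ is identically $1$ on $Y$, and the two
surfaces meet transversally. So the agreement of the two functions on $Y$ implies
that $f$ lies in the local ring along $Y$. This proves that $f\in B$.

As in the proof of Theorem \ref{T:main}, we can represent $f$ by a symmetric
Laurent polynomial $U$ with rational coefficients. Choose $U$ so that the least
common denominator $n$ of its coefficients is as small as possible. Suppose that
a prime $p$ divides $n$. Each $f_\chi$ has integer coefficients, so the reduction
of $nU$ modulo $p$ is divisible by each $\chi-1$. These ten elements are
irreducible and pairwise non-associate in
$\mathbb F_p[u^{\pm1},v^{\pm1},w^{\pm1}]$. Therefore $nU\equiv PG\pmod p$ for some
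$G$.

Since $nU$ and $P$ are symmetric, $G$ is symmetric modulo $p$. Since $S_3$
permutes the monomials, we may take $G$ to be a symmetric polynomial with integer
coefficients. Then $U-PG/n$ is a symmetric representative of $f$ whose
denominator divides $n/p$, a contradiction. Hence $n=1$, and we put
$U_K^{cl}=U$. Uniqueness holds because a Laurent polynomial which vanishes on all
the $T_\chi$ is divisible by $P$.
\end{proof}

\section{Invariants of Lie superalgebras}\label{S:super}

Geer \cite{Ge} proved that Theorem \ref{T:LM} also holds for the
$(1,1)$-tangle invariants of a Lie superalgebra of type A-G, colored by a finite
dimensional module whose endomorphisms are scalars. We again write $J_\g(K)$ for
the invariant of the adjoint module. We give $\fsl(m|n)$, $m\ne n$, the
supertrace form and the triple $p_\g=(-2,2,m-n)$. We give $\osp(m|2n)$ half the
supertrace form and the triple $p_\g=(-2,4,m-2n-4)$.

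\begin{corollary}
Let $\g$ be $\fsl(m|n)$ with $m\neq n$, or $\osp(m|2n)$, where $m,n\geq1$. The
polynomials $U_K$ and $U^{cl}_K$ constructed above satisfy
\[
J_\g(K)=U_K(q^\alpha,q^\beta,q^\gamma)=U^{cl}_K(q^\alpha,q^\beta,q^\gamma).
\]
\end{corollary}

\begin{proof}
Let $D$ be a diagram with $d$ chords on one interval. In each of the two series,
$\widehat W_\g(D)$ is a polynomial in the superdimension $N$ of the vector
representation, and it is the same polynomial as for $\fsl_N$ or $\fso_N$
\cite{Vo2}. The equality $r_D(hp_\g/2)=\widehat W_\g(D)h^d$ from the proof of
Proposition \ref{P:F} holds for infinitely many $N$, and hence for all $N$. By
Geer's theorem, $J_\g(K)=F_K(hp_\g/2)$. Finally, $p_\g$ lies in $\Pi_{\fsl}$ or
$\Pi_{\fso}$, where $F_K$, $U_K$ and $U_K^{cl}$ coincide.
\end{proof}

\end{document}
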